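\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=3cm]{geometry}

\title[Nernst--Planck dynamics with radial symmetry]{Global regularity for the multi-species Nernst--Planck system with radial symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\pa{\partial}
\def\E{\mathbf{E}}
\def\F{\mathbf{F}}
\def\uu{\mathbf{u}}
\def\bb{\mathbf{b}}
\def\x{\mathbf{x}}
\def\y{\mathbf{y}}
\def\grad{\nabla}
\def\dv{\grad\cdot}
\def\eps{\varepsilon}
\def\Dm{D_{\min}}
\def\DM{D_{\max}}

\begin{document}

\begin{abstract}
We study the Nernst--Planck system in dimensions $n\geq3$, with any number of ionic species and with arbitrary valences and diffusivities. The mass and the free energy are supercritical, and global regularity for large data has been known only for special mixtures. We solve the problem for radially symmetric data: every solution is global and bounded. In the whole space, its size at positive times is controlled by the total mass alone. The proof rests on a new subcritical monotonicity formula, in which the electric force has a sign thanks to the spectral gap of the weight. We also treat the ball, with blocking or selective walls, and obtain an open set of large non-symmetric global solutions of the Nernst--Planck--Navier--Stokes system.
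\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}\label{sec:intro}
The motion of $N$ species of ions in a solvent is described by the Nernst--Planck system
\begin{align}
&\pa_tc_i=D_i\dv(\grad c_i-z_ic_i\E),\qquad i=1,\dots,N,\label{eq:NP}\\
&\E=-\grad\phi,\qquad-\Delta\phi=\rho+f,\qquad\rho=\sum_{i=1}^Nz_ic_i,\label{eq:Poisson}
\end{align}
with initial data $c_i(\x,0)=c_{i,0}(\x)\geq0$. Here $c_i$ is the concentration of the $i$-th species, $z_i\in\R$ is its valence, and $D_i>0$ is its diffusivity. The function $f$ is a fixed background charge. The domain $\Omega$ is either $\R^n$, where we take $f=0$ and $\phi=(-\Delta)^{-1}\rho$, or the unit ball.

The system is the basic model of electrodiffusion. A long-standing question is whether its solutions stay regular in three and higher dimensions when there are more than two species.

\subsection{Scaling and the number of species}
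In $\R^n$, the system is invariant under $c_i\mapsto\lambda^2c_i(\lambda\x,\lambda^2t)$. The critical spaces are $L^{n/2}$ for the concentrations and $L^n$ for the field. The mass and the free energy control $c_i$ in $L\log L$ and $\E$ in $L^2$. These bounds suffice when $n=2$, and are supercritical when $n\geq3$.

The usual way to go further is the identity
\begin{equation}\label{eq:Lk}
\frac{d}{dt}\sum_i\frac1{D_i}\int c_i^k+k(k-1)\sum_i\int c_i^{k-2}|\grad c_i|^2=-(k-1)\int\rho\sum_iz_ic_i^k .
\end{equation}
For two species with $z=(1,-1)$, the last integrand is $(c_1-c_2)(c_1^k-c_2^k)\geq0$, so all $L^k$ norms are controlled. A third species destroys the sign. For instance, with $z=(1,1,-1)$ and $k=2$, the integrand is negative at $c=(1,1,\frac32)$. Adding the two positive species into a single unknown does not help unless $D_1=D_2$.

\subsection{Earlier results}
The theory for two species is classical; see Gajewski and Gr\"oger \cite{GG} and Biler, Hebisch and Nadzieja \cite{BHN}. For general mixtures in two dimensions, global regularity was proved by Choi and Lui \cite{CL}. It was extended to the system coupled with a fluid by Bothe, Fischer and Saal \cite{BFS} and by Constantin and Ignatova \cite{CI}.

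Much less is known for $n\geq3$. The three-dimensional result of \cite{CL} is conditional on an a priori bound. Global weak solutions were constructed by Bothe, Fischer, Pierre and Rolland \cite{BFPR}, and with a fluid by Fischer and Saal \cite{FS}, but their regularity is not known. Constantin, Ignatova and Lee obtained global strong solutions near equilibrium \cite{CIL1}. For large data \cite{CIL2}, they treated two species, as well as many species with a common diffusivity and valences of a common magnitude.

Radial symmetry does not remove the supercriticality, since the origin is fixed by the scaling. Indeed, reversing the sign in the Poisson equation gives the Keller--Segel system, whose radial solutions can collapse with arbitrarily small mass when $n\geq3$. In a mixture, each ion is attracted by those of the opposite sign, and such a collapse has to be ruled out.

\subsection{The approach}
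Our use of the enclosed charge follows the work of Tan \cite{Tan} on pressureless Eulerian dynamics. There, the gradient of a radial vector field $u(r)\x/r$ is described by the pair $(u_r,u/r)$. The two entries should be tracked separately, rather than through the divergence, because their difference (the \emph{spectral gap}) carries the multi-dimensional effect. For the Poisson force, the second entry is determined by the enclosed charge. In this way, Tan showed that a single repelling fluid cannot concentrate at the origin.

The same decomposition appears here, both for the electric field and for the gradient of a test function. If the pair of the test function is suitably ordered, then the \emph{total} electric force acts against concentration, whatever the signs of the charges. All species must be tested against the same function, although they diffuse at different rates. We construct an explicit weight that has the required ordering, is a supersolution for all the diffusivities at once, and is strictly more singular than the critical weight $|\x|^{2-n}$.

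Two other ideas should be credited. Summing equations with different diffusivities, to gain a small power over the scaling, comes from reaction--diffusion systems with control of mass \cite{Pierre,CGV,FMT}. Testing a stress tensor against a radial weight is the mechanism of Morawetz estimates, and of the regularity criterion of Seregin and \v{S}ver\'ak \cite{SS}.

Section \ref{sec:radial} contains the basic identity and the main results. The whole space, the ball, and non-symmetric perturbations are treated in Sections \ref{sec:whole}, \ref{sec:ball} and \ref{sec:fluid}. Section \ref{sec:further} describes what remains open.

\section{Radially symmetric solutions and the pair of the weight}\label{sec:radial}
Throughout the paper, $n\geq3$ and $r=|\x|$. For a radial solution we have $\E=E(r,t)\,\x/r$. The eigenvalues of $\grad\E$ are $E_r$ and $E/r$, and \eqref{eq:Poisson} becomes $E_r+(n-1)E/r=\rho+f$. Therefore
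\begin{equation}\label{eq:Gauss}
E=\frac{Q}{r^{n-1}},\qquad Q(r,t):=\int_0^r(\rho+f)(\sigma,t)\,\sigma^{n-1}\,d\sigma .
\end{equation}
To a radial weight $\psi$ we attach the pair of eigenvalues of its Hessian,
\[(p,q):=\Big(\psi_{rr},\frac{\psi_r}{r}\Big).\]
Diffusion sees the combination $\Delta\psi=p+(n-1)q$. The electric force sees a different one.

\begin{proposition}\label{prop:identity}
Let $(c_i)$ be a smooth radial solution of \eqref{eq:NP}--\eqref{eq:Poisson} on a time interval, bounded in $L^1\cap L^\infty$. Let $\psi(\x,t)$ be smooth, radial, and bounded together with its derivatives. If $\Omega$ is the ball, assume that $\psi$ vanishes near $\pa\Omega$. Then
\begin{equation}\label{eq:identity}
\frac{d}{dt}\sum_i\frac1{D_i}\int c_i\psi
=\sum_i\int c_i\Big(\frac{\pa_t\psi}{D_i}+\Delta\psi\Big)
-\frac12\int E^2\big(p-(n-1)q\big)-\int fE\psi_r .
\end{equation}
\end{proposition}

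\begin{proof}
Multiply \eqref{eq:NP} by $\psi/D_i$, integrate by parts, and sum over $i$. The drift terms add up to
\[\int\rho E\psi_r=\int(\rho+f)E\psi_r-\int fE\psi_r .\]
Let $\omega$ be the area of the unit sphere. By \eqref{eq:Gauss},
\[
\int(\rho+f)E\psi_r\,d\x=\frac\omega2\int (Q^2)_r\,\frac{\psi_r}{r^{n-1}}\,dr
=-\frac\omega2\int \frac{Q^2}{r^{n-1}}\big(p-(n-1)q\big)\,dr .
\]
There is no boundary term at the origin, since $Q=O(r^n)$. There is none at infinity, since $Q$ and $\psi_r$ are bounded. Finally, $Q^2r^{1-n}=E^2r^{n-1}$.
\end{proof}

\begin{definition}[Admissible weights]
A radial weight is admissible if $q\leq0$ and its spectral gap satisfies $p-q\geq0$.
\end{definition}

For an admissible weight,
\begin{equation}\label{eq:sign}
p-(n-1)q=(p-q)-(n-2)q\geq(n-2)|q| ,
\end{equation}
so the quadratic term in \eqref{eq:identity} is nonpositive. If $\psi=g(r^2)$, then $q=2g'$ and $p-q=4r^2g''$. Hence every nonincreasing convex function of $r^2$ is admissible.

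\subsection{Two model weights}
Let $\Omega=\R^n$. If all diffusivities are equal, we can take the backward heat kernel as the weight. It is admissible, and the linear terms in \eqref{eq:identity} vanish. It follows that the mass in the ball $B_r$ is $O(r^n)$, so $E/r$ is bounded. This choice is not available when the $D_i$ differ.

For general diffusivities, we can take $\psi=(r^2+R^2)^{-(n-2)/2}$, which is admissible, superharmonic and independent of time. For data in $L^1\cap L^\infty$, it shows that the mass in $B_R$ is $O(R^{n-2})$, and hence $|E|\leq C/r$. This bound is exactly critical. It does not give regularity by itself, since a drift of size $C/r$ can concentrate mass when $C$ is large.

We therefore need a weight that lies strictly between these two.

\subsection{Main results}
Let $\Dm$ and $\DM$ be the smallest and the largest diffusivity. Set
\begin{equation}\label{eq:constants}
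\Lambda=\frac{\DM}{\Dm},\qquad \eps=(1+4\Lambda)^{-n},\qquad
\beta=\frac{n-2+\eps}{2},\qquad\kappa=2\eps\DM .
\end{equation}
In all three theorems, $N$, $z_i\in\R$ and $D_i>0$ are arbitrary.

\begin{theorem}[Global regularity in the whole space]\label{thm:whole}
Let $c_{i,0}\in L^1\cap L^\infty(\R^n)$ be nonnegative and radial, with total mass $M=\sum_i\|c_{i,0}\|_{L^1}$. Then \eqref{eq:NP}--\eqref{eq:Poisson} has a unique global solution in the class of Theorem \ref{thm:local}, and it is smooth for $t>0$. For all $R,t>0$,
\begin{align}
\sum_i\int_{B_R}c_i(\x,t)\,d\x&\leq2^n\Lambda M\Big(\frac{R^2}{R^2+\kappa t}\Big)^{\beta},\label{eq:mass}\\
\sum_i\|c_i(t)\|_{L^\infty}&\leq CMt^{-n/2}\big(1+Mt^{1-n/2}\big)^{2n/\eps}.\label{eq:sup}
\end{align}
The constant $C$ depends only on $n$, $N$, the valences and the diffusivities.
\end{theorem}

\begin{remark}
We know of no earlier global regularity result in dimension $n\geq3$ that covers general mixtures and data of arbitrary size. The bound \eqref{eq:sup} depends on the data only through the supercritical quantity $M$, and it gives the decay rate of the heat equation. The bound \eqref{eq:mass} does not involve the valences. Its proof is unchanged if $-\Delta\phi$ is replaced by $-\lambda^2\Delta\phi$, so it is also uniform in the Debye length $\lambda$.
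\end{remark}

In the unit ball, we impose $\phi=0$ on $\pa\Omega$. Each species satisfies one of the two standard boundary conditions \cite{CI}:
\begin{equation}\label{eq:BC}
(\grad c_i-z_ic_i\E)\cdot\x=0\quad\text{(blocking)},\qquad\text{or}\qquad c_i=\gamma_i\quad\text{(selective)},
\end{equation}
where $\gamma_i>0$ is a constant. The choice may depend on $i$.

\begin{theorem}[Global regularity in the ball]\label{thm:ball}
Let $\Omega$ be the unit ball and let $f\in C^\infty(\overline\Omega)$ be radial. For all nonnegative radial data $c_{i,0}\in L^\infty(\Omega)$, the solution of \eqref{eq:NP}--\eqref{eq:Poisson}, \eqref{eq:BC} is global, and
\[\sup_{t\geq0}\sum_i\|c_i(t)\|_{L^\infty}<\infty .\]
\end{theorem}

Our last result needs no exact symmetry, and allows the solvent to move. Consider the Nernst--Planck--Navier--Stokes system in $\R^n$, with viscosity $\nu>0$:
\begin{equation}\label{eq:NPNS}
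\begin{cases}
\pa_tc_i+\uu\cdot\grad c_i=D_i\dv(\grad c_i-z_ic_i\E),\qquad \E=-\grad(-\Delta)^{-1}\rho,\\
\pa_t\uu+(\uu\cdot\grad)\uu+\grad P=\nu\Delta\uu+\rho\E,\qquad\dv\uu=0 .
\end{cases}
\end{equation}

\begin{theorem}[Large non-symmetric solutions]\label{thm:fluid}
Let $(\bar c_{i,0})$ be any data as in Theorem \ref{thm:whole}. There is $\delta>0$ such that, if $c_{i,0}\geq0$, $\dv\uu_0=0$ and
\[\sum_i\|c_{i,0}-\bar c_{i,0}\|_{L^1\cap L^\infty}+\|\uu_0\|_{L^n\cap L^{2n}}<\delta,\]
then the solution of \eqref{eq:NPNS} is global, and smooth for $t>0$. The same holds for \eqref{eq:NP}--\eqref{eq:Poisson} without the fluid.
\end{theorem}

\begin{remark}
The reference solution can be arbitrarily large and far from equilibrium, in contrast with \cite{CIL1}. Global regularity for \emph{arbitrary} non-symmetric data is not proved here; see Section \ref{sec:further}.
\end{remark}

\section{Application to the whole space}\label{sec:whole}
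We use the heat kernel estimates, for $1\leq a\leq b\leq\infty$,
\begin{equation}\label{eq:heat}
\|e^{t\Delta}g\|_{L^b}\leq Ct^{-\frac n2(\frac1a-\frac1b)}\|g\|_{L^a},\qquad
\|e^{t\Delta}\dv\F\|_{L^b}\leq Ct^{-\frac12-\frac n2(\frac1a-\frac1b)}\|\F\|_{L^a}.
\end{equation}
We begin with the standard local theory.

\begin{theorem}[Local wellposedness]\label{thm:local}
For nonnegative data in $L^1\cap L^\infty(\R^n)$, there is a unique maximal mild solution
\[c_i\in C([0,T_*);L^1)\cap L^\infty_{\rm loc}([0,T_*);L^\infty).\]
It is nonnegative, smooth for $t>0$, and conserves the mass of each species. It is radial if the data are. If $T_*<\infty$, then $\sum_i\|c_i(t)\|_{L^\infty}$ is unbounded as $t\to T_*$.
\end{theorem}

\begin{proof}
We have $\|\E\|_{L^\infty}\leq C\|\rho\|_{L^1\cap L^\infty}$. By \eqref{eq:heat}, the bilinear term in Duhamel's formula has norm at most $CT^{1/2}$ on $L^\infty(0,T;L^1\cap L^\infty)$. The contraction principle gives existence and uniqueness, on an interval that depends only on the norm of the data.

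Each $c_i$ solves a linear equation in divergence form with a bounded drift. This gives nonnegativity and conservation of mass, and hence the continuation criterion. Smoothness follows by parabolic bootstrapping, and symmetry follows from uniqueness.
\end{proof}

It remains to prove \eqref{eq:mass} and \eqref{eq:sup} for $0<t<T_*$.

\subsection{One weight for all diffusivities}
Let $L=4n\DM$, and note that $\kappa<L$. For $\tau>0$, define
\begin{equation}\label{eq:Psi}
\Psi(\x,\tau)=(r^2+\kappa\tau)^{-\beta}-\frac12\,(r^2+L\tau)^{-\beta}.
\end{equation}
The first term spreads more slowly than any of the species, and handles the region near the origin. The second spreads faster than all of them, and corrects the error of the first in the far field.

\begin{lemma}\label{lem:weight}
For each $\tau>0$, the weight $\Psi(\cdot,\tau)$ is admissible, and
\begin{equation}\label{eq:Psibounds}
\frac12(r^2+\kappa\tau)^{-\beta}\leq\Psi\leq(r^2+\kappa\tau)^{-\beta},\qquad r|\Psi_r|\leq2\beta r^{-2\beta}.
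\end{equation}
Moreover,
\begin{equation}\label{eq:super}
\pa_\tau\Psi\geq D\Delta\Psi\qquad\text{for every }D\in[\Dm,\DM].
\end{equation}
\end{lemma}

\begin{proof}
Write $S_k=r^2+k\tau$, so that $S_\kappa\leq S_L$. As a function of $r^2$, the weight has first and second derivatives
\[-\beta\Big(S_\kappa^{-\beta-1}-\frac12S_L^{-\beta-1}\Big)<0,\qquad
\beta(\beta+1)\Big(S_\kappa^{-\beta-2}-\frac12S_L^{-\beta-2}\Big)>0 .\]
Admissibility and \eqref{eq:Psibounds} follow.

Since $2(\beta+1)=n+\eps$ and $r^2=S_k-k\tau$, we have
\[\Delta S_k^{-\beta}=2\beta S_k^{-\beta-1}\Big(\eps-(n+\eps)\frac{k\tau}{S_k}\Big).\]
Therefore $\beta^{-1}(\pa_\tau-D\Delta)\Psi=I+II$, where
\begin{align*}
I&=S_\kappa^{-\beta-1}\Big(2D(n+\eps)\frac{\kappa\tau}{S_\kappa}-\kappa-2D\eps\Big),\\
II&=\frac12S_L^{-\beta-1}\Big(L+2D\eps-2D(n+\eps)\frac{L\tau}{S_L}\Big).
\end{align*}
Using $2D\eps\leq\kappa$ in the first line and $L\tau\leq S_L$ in the second, we get
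\[I\geq2\kappa S_\kappa^{-\beta-1}\Big(\frac{n\Dm\tau}{S_\kappa}-1\Big),\qquad
II\geq\frac12(L-2nD)S_L^{-\beta-1}\geq n\DM S_L^{-\beta-1}.\]

If $S_\kappa\leq n\Dm\tau$, both terms are nonnegative. Otherwise,
\[S_L\leq S_\kappa+L\tau\leq(1+4\Lambda)S_\kappa .\]
Since $\beta+1\leq\frac{n+1}2\leq n-1$, the choice \eqref{eq:constants} gives
\[II\geq n\DM(1+4\Lambda)^{1-n}S_\kappa^{-\beta-1}\geq15\,\eps\DM S_\kappa^{-\beta-1}.\]
On the other hand, $I\geq-2\kappa S_\kappa^{-\beta-1}=-4\eps\DM S_\kappa^{-\beta-1}$. Hence $I+II\geq0$ in this case as well.
\end{proof}

\begin{remark}
Inequality \eqref{eq:super} says that $\Psi$ is a supersolution of Barenblatt's equation of elasto-plastic filtration, $\pa_\tau\Psi=\max\{\Dm\Delta\Psi,\DM\Delta\Psi\}$. Its self-similar solutions and their anomalous exponents were studied in \cite{KPV}. The explicit formula \eqref{eq:Psi} lets us read off the sign of the spectral gap and the strict inequality $2\beta>n-2$.
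\end{remark}

\subsection{A subcritical bound on the field}

\begin{proposition}[Monotonicity formula]\label{prop:mono}
For a radial solution in $\R^n$ and any $T>0$, the function
\[t\mapsto\sum_i\frac1{D_i}\int c_i(\x,t)\,\Psi(\x,T-t)\,d\x\]
is nonincreasing on $[0,\min\{T,T_*\})$. Consequently, \eqref{eq:mass} holds for $t<T_*$.
\end{proposition}

\begin{proof}
Apply \eqref{eq:identity} with $\psi=\Psi(\cdot,T-t)$ and $f=0$. The first term on the right is nonpositive by \eqref{eq:super}, and the second by \eqref{eq:sign}. Continuity in $L^1$ extends the monotonicity to $t=0$.

Given $t<T_*$ and $R>0$, choose $T=t+R^2/\kappa$. By \eqref{eq:Psibounds}, the weight at time $t$ is at least $\frac12(2R^2)^{-\beta}$ on $B_R$. The weight at time $0$ is at most $(R^2+\kappa t)^{-\beta}$ everywhere. Thus
\[\frac{(2R^2)^{-\beta}}{2\DM}\sum_i\int_{B_R}c_i(t)\leq\frac{M}{\Dm}(R^2+\kappa t)^{-\beta}.\]
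Since $2^{\beta+1}\leq2^n$, this gives \eqref{eq:mass}.
\end{proof}

Combining \eqref{eq:Gauss} with \eqref{eq:mass}, we find
\begin{equation}\label{eq:Epoint}
|E(r,t)|\leq CM\,r^{\eps-1}(r^2+t)^{-\beta}.
\end{equation}
Fix the exponents
\begin{equation}\label{eq:m}
m=\frac{2n}{2-\eps}>n,\qquad\theta=1-\frac nm=\frac\eps2 .
\end{equation}
The right side of \eqref{eq:Epoint} equals $CMt^{(1-n)/2}g(r/\sqrt t)$, where $g(\xi)=\xi^{\eps-1}(1+\xi^2)^{-\beta}$. This profile belongs to $L^m(\R^n)$, because $(1-\eps)m<n<(n-1)m$. Hence
\begin{equation}\label{eq:ELm}
\|\E(t)\|_{L^m}\leq CMt^{1-n/2}\,t^{-\theta/2}.
\end{equation}

\subsection{Boundedness of the concentrations}
Since $m>n$, each species can now be treated separately, by a linear estimate.

\begin{lemma}\label{lem:linear}
Let $D>0$, $n<m<\infty$ and $\theta=1-n/m$. There are $\eta,C>0$, depending only on $n,m,D$, with the following property. Let $c$ be a bounded mild solution of $\pa_tc=D\Delta c-\dv(c\,\bb)$ on $[t_0,t_0+h]$. Suppose that $\|c\|_{L^1}\leq M$ and $\|\bb\|_{L^m}\leq K$ on this interval, and that $Kh^{\theta/2}\leq\eta$. Then
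\[\|c(t_0+h)\|_{L^\infty}\leq CMh^{-n/2}.\]
\end{lemma}

\begin{proof}
Let $A=\sup_{0<\sigma\leq h}\sigma^{n/2}\|c(t_0+\sigma)\|_{L^\infty}$, which is finite. Write Duhamel's formula starting from $t_0+\sigma/2$. By \eqref{eq:heat},
\begin{align*}
\|c(t_0+\sigma)\|_{L^\infty}
&\leq CM\sigma^{-n/2}+CK\int_{\sigma/2}^\sigma(\sigma-\sigma')^{-1+\theta/2}\|c(t_0+\sigma')\|_{L^\infty}\,d\sigma'\\
&\leq C\sigma^{-n/2}\big(M+Kh^{\theta/2}A\big).
\end{align*}
Thus $A\leq CM+C\eta A$, and we choose $\eta$ so that $C\eta\leq\frac12$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:whole}]
Fix $t\in(0,T_*)$ and let $\mu=Mt^{1-n/2}$. By \eqref{eq:ELm}, the drifts $\bb=D_iz_i\E$ satisfy
\[\|\bb\|_{L^m}\leq K:=C\mu t^{-\theta/2}\qquad\text{on }[t/2,t].\]
Take $h=\delta_0t(1+\mu)^{-2/\theta}$ with $\delta_0\in(0,\frac12]$. Then $Kh^{\theta/2}\leq C\delta_0^{\theta/2}$. This is at most $\eta$ for a choice of $\delta_0$ independent of $t$ and of the data. Lemma \ref{lem:linear}, applied on $[t-h,t]$, yields
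\[\|c_i(t)\|_{L^\infty}\leq CMt^{-n/2}(1+\mu)^{n/\theta}.\]
This is \eqref{eq:sup}. The right side stays bounded as $t$ approaches any positive time, so $T_*=\infty$ by Theorem \ref{thm:local}.
\end{proof}

\section{Application to the ball}\label{sec:ball}
Let $G$ be the Neumann heat kernel of the ball for a blocking species, and the Dirichlet heat kernel for a selective one. On bounded time intervals, $G$ and its gradient satisfy Gaussian bounds. So \eqref{eq:heat} holds on such intervals, with $e^{t\Delta}\dv\F$ understood as $-\int\grad_\y G(t,\cdot,\y)\cdot\F(\y)\,d\y$. With this convention, Duhamel's formula holds for $c_i$ in the blocking case, and for $c_i-\gamma_i$ in the selective case.

As in Theorem \ref{thm:local}, we obtain a unique nonnegative radial solution on a maximal interval $[0,T_*)$. It is classical for $t>0$, and continues as long as it is bounded. By the strong maximum principle, each $c_i$ is positive for $t>0$ or vanishes identically, and we discard species of the second kind. Lemma \ref{lem:linear} holds with the same proof for $h\leq1$, with $M$ replaced by $M+\gamma_i$ in the selective case.

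\begin{proof}[Proof of Theorem \ref{thm:ball}]
Fix $t_1\in(0,1)$ with $3t_1<T_*$. Constants in this proof may depend on the data and on $t_1$, but not on the later time $t$.

\textit{Step 1: the mass.} We use the free energy, as in \cite{CI}. Put $\gamma_i=1$ for the blocking species, and set
\[\mathcal F=\sum_i\int\Big(c_i\log\frac{c_i}{\gamma_i}-c_i+\gamma_i\Big)+\frac12\int|\E|^2,\qquad \mu_i=\log\frac{c_i}{\gamma_i}+z_i\phi .\]
Equation \eqref{eq:NP} reads $\pa_tc_i=D_i\dv(c_i\grad\mu_i)$. On $\pa\Omega$, either the normal flux or $\mu_i$ vanishes. Hence
\[\frac{d}{dt}\mathcal F=\sum_i\int\mu_i\,\pa_tc_i=-\sum_iD_i\int c_i|\grad\mu_i|^2\leq0 .\]
Since $c\log(c/\gamma)-c+\gamma\geq c-(e-1)\gamma$, the total mass is bounded on $[t_1,T_*)$. By \eqref{eq:Gauss}, we then have $|E|\leq C$ for $\frac12\leq r\leq1$.

\textit{Step 2: the field near the origin.} Let $\chi\geq0$ be a smooth radial cutoff, equal to $1$ on $B_{1/2}$ and compactly supported in $\Omega$. Apply \eqref{eq:identity} with $\psi=\chi\Psi(\cdot,T-t)$. On $\frac12\leq r\leq1$, the function $\Psi$ and its derivatives are bounded uniformly in $\tau>0$. By Step 1, this region contributes at most a constant.

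On $B_{1/2}$, we use \eqref{eq:super} and \eqref{eq:sign}. The quadratic term absorbs the background charge:
\begin{align*}
\frac{d}{dt}\sum_i\frac1{D_i}\int c_i\psi
&\leq C+\int_{B_{1/2}}\Big(-\frac{n-2}2E^2+r|f||E|\Big)\frac{|\Psi_r|}{r}\\
&\leq C+\frac12\|f\|_{L^\infty}^2\int_{B_{1/2}}r|\Psi_r|\leq C .
\end{align*}
The last step uses \eqref{eq:Psibounds} and $2\beta<n$. The constant is independent of $T$.

Let $t\in[2t_1,T_*)$ and $R\leq\frac12$. Choose $T=t+R^2/\kappa$ and integrate over $[t-t_1,t]$. At time $t-t_1$, the weight is at most $C(\kappa t_1)^{-\beta}$. We obtain
\[\sum_i\int_{B_R}c_i(t)\leq CR^{2\beta}.\]
Together with \eqref{eq:Gauss} and Step 1, this gives $|E|\leq Cr^{\eps-1}$ in $\Omega$. Thus $\|\E(t)\|_{L^m}\leq C$ on $[2t_1,T_*)$, with $m$ as in \eqref{eq:m}.

\textit{Step 3: conclusion.} Apply Lemma \ref{lem:linear} on $[t-h,t]$, with a fixed small $h\leq t_1$. It bounds $\|c_i(t)\|_{L^\infty}$ uniformly for $t\in[3t_1,T_*)$. The local theory gives a bound on $[0,3t_1]$. Hence $T_*=\infty$, and the solution is uniformly bounded.
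\end{proof}

\section{Application to the Nernst--Planck--Navier--Stokes system}\label{sec:fluid}
By \eqref{eq:sup}, every radial solution eventually becomes small in the critical space. We combine this with continuous dependence and Kato's argument for small data \cite{Kato}.

\begin{proof}[Proof of Theorem \ref{thm:fluid}]
Let $\mathbb P$ be the Leray projection. Since $\rho\E=\dv(\E\otimes\E)-\frac12\grad|\E|^2$, system \eqref{eq:NPNS} takes the form
\[\pa_tc_i=D_i\Delta c_i-\dv\big(c_i(\uu+D_iz_i\E)\big),\qquad
\pa_t\uu=\nu\Delta\uu+\mathbb P\dv(\E\otimes\E-\uu\otimes\uu).\]
The Hardy--Littlewood--Sobolev inequality gives
\begin{equation}\label{eq:HLS}
\|\E\|_{L^{2n}}\leq C\sum_i\|c_i\|_{L^{2n/3}} .
\end{equation}

\textit{Step 1: local theory.} Let $X$ be the space of states with $c_i\in L^1\cap L^\infty$ and with $\uu\in L^n\cap L^{2n}$ divergence free. For such a state, the fluxes $c_i(\uu+D_iz_i\E)$ lie in $L^1\cap L^{2n}$, and $\E\otimes\E-\uu\otimes\uu$ lies in $L^n$. By \eqref{eq:heat}, the Duhamel term is a bilinear map on $L^\infty(0,T;X)$, of norm at most $CT^{1/4}$ for $T\leq1$.

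This gives a unique maximal solution, which continues as long as its norm in $X$ is bounded. It depends continuously on the data in $X$, on compact subintervals of its lifespan $[0,T_*)$. As before, it is smooth for $t>0$, the concentrations are nonnegative, and their masses are conserved.

Suppose that $T_*<\infty$, and that $\|\uu\|_{L^{2n}}+\|\E\|_{L^{2n}}$ stays bounded as $t\to T_*$. Then Lemma \ref{lem:linear}, with $m=2n$, bounds $\|c_i\|_{L^\infty}$, and Duhamel's formula bounds $\|\uu\|_{L^n}$. This contradicts maximality. So it suffices to control $\uu$ and $\E$ in $L^{2n}$.

\textit{Step 2: small critical norm.} For $T_1<T_*$ and $0<s<T_*-T_1$, set
\begin{align*}
Y&=\sum_i\|c_i(T_1)\|_{L^{n/2}}+\|\uu(T_1)\|_{L^n},\\
Z(s)&=\sup_{0<\sigma\leq s}\sigma^{1/4}\Big(\sum_i\|c_i(T_1+\sigma)\|_{L^{2n/3}}+\|\uu(T_1+\sigma)\|_{L^{2n}}\Big).
\end{align*}
The function $Z$ is continuous, and $Z(0+)=0$. At time $T_1+\sigma$, with $\sigma\leq s$, H\"older's inequality and \eqref{eq:HLS} give
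\[\|c_i(\uu+D_iz_i\E)\|_{L^{n/2}}+\|\E\otimes\E-\uu\otimes\uu\|_{L^n}\leq C\sigma^{-1/2}Z(s)^2 .\]
Apply \eqref{eq:heat} with $(a,b)=(\frac n2,\frac{2n}3)$ and with $(a,b)=(n,2n)$. Since
\[\int_0^\sigma(\sigma-\sigma')^{-3/4}(\sigma')^{-1/2}\,d\sigma'=C\sigma^{-1/4},\]
we obtain $Z\leq C_1(Y+Z^2)$, where $C_1$ depends only on the parameters of the system.

Let $Y_0=(4C_1^2)^{-1}$. If $Y<Y_0$, then $Z$ cannot reach the value $(2C_1)^{-1}$, so it stays below this value by continuity. By \eqref{eq:HLS} and Step 1, $T_*=\infty$.

\textit{Step 3: conclusion.} Let $(\bar c_i)$ be the global radial solution given by Theorem \ref{thm:whole}. Its force $\bar\rho\,\bar\E$ is a radial vector field, and hence a gradient. So $(\bar c_i)$, together with $\bar\uu=0$, solves \eqref{eq:NPNS}. By \eqref{eq:sup},
\[\|\bar c_i(t)\|_{L^{n/2}}\leq M^{2/n}\|\bar c_i(t)\|_{L^\infty}^{1-2/n}\to0\qquad\text{as }t\to\infty .\]
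Choose $T_1$ such that $\sum_i\|\bar c_i(T_1)\|_{L^{n/2}}<Y_0/2$. If $\delta$ is small, continuous dependence shows that the perturbed solution exists up to time $T_1$ and satisfies $Y<Y_0$. It is global by Step 2.

For the system without the fluid, omit $\uu$ throughout.
\end{proof}

\section{Further discussion}\label{sec:further}
We have shown that a radial electrolyte cannot develop a singularity, whatever its composition and in every dimension $n\geq3$. The sign that is missing from \eqref{eq:Lk} is recovered from the pair $(\psi_{rr},\psi_r/r)$. Three questions are left open.

\begin{enumerate}
\item \textit{Data without symmetry.} Split a general field into its radial component $E_\parallel$ and its tangential part $\E_\perp$. For $f=0$ and a radial weight, the force term becomes
\[\int\rho\,\E\cdot\grad\psi=-\frac12\int E_\parallel^2\big(p-(n-1)q\big)+\frac12\int|\E_\perp|^2\big(p+(n-3)q\big).\]
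The last coefficient is nonpositive only if $r^{n-3}\psi_r$ is nonincreasing. This fails for every nontrivial admissible weight that decays at least as fast as $r^{2-n}$. Our argument therefore needs a separate estimate for $\E_\perp$ before it can reach general data.

\item \textit{The quasineutral limit.} The bound \eqref{eq:mass} is uniform in the Debye length, but \eqref{eq:sup} is not. We do not know whether the last factor in \eqref{eq:sup} can be removed.

\item \textit{Chemical reactions.} A reaction conserves combinations of the $c_i$ fixed by its stoichiometry, while the electric force singles out $\sum_ic_i/D_i$. A monotonicity formula compatible with both would extend the result to reacting mixtures.
\end{enumerate}

\end{document}
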